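# An Elementary Proof of Modified Scattering for the Time-Dependent Kohn–Sham Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto, Lee, Yang and You proved global well-posedness, optimal decay of the density, and modified scattering in trace norm for small localized solutions of
$$
\mathrm i\partial_t\gamma=\Big[-\tfrac12\Delta+\lambda|\cdot|^{-1}*\rho_\gamma+\mu\rho_\gamma^{1/d},\,\gamma\Big],\qquad d=2,3 .
$$
We give a short, self-contained proof of their theorem for the full range of weights. One composition estimate, obtained by summing a geometric series, handles both nonlinear terms. The global bounds follow from a single decreasing quantity, and the logarithmic phase is read off from the limiting modulus of the profile. The argument needs no interpolation theory, singular integrals or fractional Leibniz rule.

## 1. Introduction

### 1.1. Background and Previous Results

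Let $d\in\{2,3\}$ and $\lambda,\mu\in\mathbb R$. A density matrix is a nonnegative trace-class operator $\gamma$ on $L^2(\mathbb R^d)$, and its density is $\rho_\gamma(x)=\gamma(x,x)$. The scattering-critical Kohn–Sham equation is
$$
\mathrm i\partial_t\gamma=\Big[-\tfrac12\Delta+V(\rho_\gamma),\,\gamma\Big],\qquad \gamma(1)=\gamma_1,\qquad V(\rho)=\lambda|\cdot|^{-1}*\rho+\mu\rho^{1/d}. \tag{1.1}
$$
Along a dispersing solution both parts of the potential have size $t^{-1}$, so the free asymptotics need a logarithmic correction.

For rank-one $\gamma$, (1.1) is a nonlinear Schrödinger equation. Small-data modified scattering for the critical power and Hartree nonlinearities is due to Hayashi and Naumkin [2]; see [3, 4] for other methods. For general density matrices, Pusateri and Sigal [11] treated short-range interactions and conjectured modified scattering in the critical case. Nguyen and You [9] proved it for $d=3$ and $\mu=0$. Kawamoto, Lee, Yang and You [6] then proved it for (1.1).

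To our knowledge, [6] contains the only previous proof of that result. The later papers [7] on the Hartree–Fock equation and [10] on the scalar Hartree equation do not involve the nonsmooth term $\rho^{1/d}$.

### 1.2. Main Result

Write $\mathfrak S^p$ for the Schatten classes, $U(t)=\mathrm e^{\mathrm it\Delta/2}$, and $J(t)=U(t)xU(-t)$. For a real function $g$, set
$$
U_g(t)=\mathrm e^{-\mathrm i(-t\Delta/2+g(-\mathrm i\nabla)\log t)} .
$$
All evolution equations are understood in Duhamel form.

**Theorem 1.1** ([6, Theorem 1.1]). *Let $d\in\{2,3\}$, $d/2<m<1+2/d$ and $0<\delta<(2m-d)/4$. Let $\gamma_1$ be a density matrix with*
$$
\|\langle J(1)\rangle^m\gamma_1\langle J(1)\rangle^m\|_{\mathfrak S^1}\le\epsilon_0 .
$$
*If $\epsilon_0$ is small enough, then (1.1) has exactly one nonnegative solution such that $\gamma$ and $|J|^m\gamma|J|^m$ belong to $C([1,\infty);\mathfrak S^1)$. It satisfies*
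$$
\|\rho_\gamma(t)\|_{L^p}\lesssim\epsilon_0\,t^{-d(1-1/p)},\qquad 1\le p\le\infty,\quad t\ge1. \tag{1.2}
$$
*There are a bounded real function $g_\infty$ and a unique $\gamma_\infty\in\mathfrak S^1$ such that*
$$
\|\gamma(t)-U_{g_\infty}(t)\,\gamma_\infty\, U_{g_\infty}(t)^*\|_{\mathfrak S^1}\lesssim\epsilon_0\,t^{-\delta},\qquad t\ge1. \tag{1.3}
$$

**Remark 1.2.**

1. The statement in [6] also assumes that $\|\rho_{\gamma_1}\|_{L^\infty}$ is small. This follows from the weighted bound, by (2.2) below. It asserts (1.3) for some $\delta>0$.
2. The same proof gives the subcritical result [6, Theorem B.1] for every kernel $|x|^{-\alpha}$ with $1<\alpha<3$, in place of $1<\alpha<3/2$. See Appendix A.

### 1.3. Strategy of Proof

#### 1.3.1. Half-Densities and Profiles

We keep two ideas from earlier work. The first is the half-density of [11], in the form introduced in [6]: we write $\gamma=\kappa\kappa^*$ and solve
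$$
\mathrm i\partial_t\kappa=\big(-\tfrac12\Delta+V(\rho_{\kappa\kappa^*})\big)\kappa,\qquad \kappa(1)=\gamma_1^{1/2}. \tag{1.4}
$$
The second, from [2], is to measure the Fourier profile $w=\mathcal FU(-t)\kappa$ in both $L^\infty$ and $H^m$.

#### 1.3.2. Three Simplifications

*One composition estimate.* In [6, Section 4.1], the Hartree term is estimated with the Gagliardo–Nirenberg, Calderón–Zygmund and Hardy–Littlewood–Sobolev inequalities and the fractional Leibniz rule. The local term is estimated separately, by real interpolation of vector-valued Besov spaces.

We write the singular part of the Hartree term as an average of local cubic maps, so that one composition lemma covers both terms. For scalar functions such a lemma is classical. As in [1, 6], we start from second differences. The interpolation step is then replaced by the telescoping identity behind Marchaud's inequality [8], which holds in any normed space.

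*One decreasing quantity.* We keep the potential of the solution itself in the profile equation, as is done in [9] for the Hartree equation. The remainder is then a commutator, and no comparison of two nonlinearities is needed to bound it. We show that
$$
Q(t)=\|w(t)\|_{L^2\cap L^\infty}+t^{-(2m-d)/4}\|w(t)\|_{H^m}
$$
is nonincreasing for small data, because the derivative of the time weight absorbs both nonlinear contributions. This replaces the bootstrap of [6, Sections 4.2–4.4] and its auxiliary exponents.

*The modulus before the phase.* In [6, Section 5.1], an integrated nonlinear phase is removed from the profile and afterwards expanded. We never introduce this phase. That it is unnecessary for the global bounds was noted in [9]. It is also unnecessary for scattering: $|w(t)|$ converges, its limit defines $g_\infty$, and $\mathrm e^{\mathrm ig_\infty\log t}w(t)$ has an integrable derivative.

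Beyond calculus and basic properties of Schatten classes, we use only Plancherel's theorem, the contraction principle, and the inequalities of Hölder, Young, Minkowski and Gronwall.

### 1.4. Structure of the Paper

Section 2 derives the profile equation and states the global bounds, which are proved in Section 3. Section 4 proves Theorem 1.1. Appendix A treats subcritical interactions and is not needed for the main result.

## 2. Preliminaries

### 2.1. Notations

Implicit constants may depend on $d,m,\delta,\lambda,\mu$. We put
$$
\sigma=\frac2d,\qquad r=1+\sigma,\qquad \theta=\frac{2m-d}{4},
$$
so that $1<m<r\le2$ and $0<\delta<\theta<1/2$.

We identify an operator $u\in\mathfrak S^2$ with the function $x\mapsto u(x,\cdot)$, which takes values in $\mathcal H=L^2(\mathbb R^d_y)$. Writing $|u(x)|$ for the norm in $\mathcal H$, we have $\rho_{uu^*}=|u|^2$. We abbreviate $V_u=V(|u|^2)$, also when $u$ is scalar.

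For functions with values in a Hilbert space, $\|u\|_p$ is the $L^p$ norm of $|u|$, and $\mathcal Fu=\hat u$ is the unitary Fourier transform in $x$. We set
$$
\|u\|_B=\|u\|_2+\|u\|_\infty,\qquad \|u\|_{H^m}=\|\langle\xi\rangle^m\hat u\|_2 .
$$
Since $m>d/2$, the Cauchy–Schwarz inequality shows that elements of $H^m$ are continuous and satisfy $\|u\|_B\lesssim\|u\|_{H^m}$.

Products $L\gamma L$ with a self-adjoint weight $L$ are understood as quadratic forms. Thus, for $\gamma=\kappa\kappa^*$, we have $L\gamma L\in\mathfrak S^1$ exactly when $L\kappa\in\mathfrak S^2$, and then $L\gamma L=(L\kappa)(L\kappa)^*$.

Let $D_hu(x)=u(x+h)-u(x)$, so that $D_h^2=D_{2h}-2D_h$. For a function $f$ of $(x,h)$, put
$$
[f]_q=\Big(\iint|f(x,h)|^q\,\frac{\mathrm dx\,\mathrm dh}{|h|^{d+2m}}\Big)^{1/q}.
$$
As $0<m<2$, we have $\int|\mathrm e^{\mathrm ih\cdot\xi}-1|^4|h|^{-d-2m}\,\mathrm dh=c|\xi|^{2m}$ with $0<c<\infty$. Plancherel's theorem therefore gives, for every $u\in L^2$,
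$$
\|u\|_{H^m}\sim\|u\|_2+[D_h^2u]_2 . \tag{2.1}
$$

### 2.2. The Profile Equation

Let $S(t)=\mathcal F\mathrm e^{\mathrm i|x|^2/(2t)}\mathcal F^{-1}=\mathrm e^{-\mathrm i\Delta/(2t)}$. This operator is unitary on $L^2$ and on $H^m$. Given $\kappa\in\mathfrak S^2$ and $t\ge1$, define
$$
w=\mathcal FU(-t)\kappa,\qquad u=S(t)w .
$$
Expanding the square in the kernel $(2\pi\mathrm it)^{-d/2}\mathrm e^{\mathrm i|x-z|^2/(2t)}$ of $U(t)$, and using Plancherel's theorem, we obtain
$$
\kappa(x)=(\mathrm it)^{-d/2}\mathrm e^{\mathrm i|x|^2/(2t)}u(x/t),\qquad \|u\|_{H^m}=\|w\|_{H^m}=\|\langle J(t)\rangle^m\kappa\|_2 . \tag{2.2}
$$
In particular $V_\kappa(x)=t^{-1}V_u(x/t)$. Hence the equation in (1.4) is equivalent to
$$
\mathrm i\partial_tw=t^{-1}S(t)^{-1}(V_uu),\qquad u=S(t)w. \tag{2.3}
$$
We also write it as
$$
\mathrm i\partial_tw=t^{-1}V_uw+R,\qquad tR=(S(t)^{-1}-1)(V_uu)+V_u\,(S(t)-1)w . \tag{2.4}
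$$

The only estimate on the propagator that we need is
$$
\|(S(t)^{\pm1}-1)f\|_B\lesssim t^{-\theta}\|f\|_{H^m}. \tag{2.5}
$$
The symbol of $S(t)^{\pm1}-1$ is bounded by $\min(2,|\xi|^2/t)\le2t^{-\theta}|\xi|^{2\theta}$, which gives the $L^2$ bound. The $L^\infty$ bound follows from Cauchy–Schwarz and
$$
\int\min(2,|\xi|^2/t)^2\,|\xi|^{-2m}\,\mathrm d\xi=Ct^{-2\theta},
$$
where $C$ is finite because $d<2m<d+4$.

The next section proves the following global bounds.

**Proposition 2.1.** *If $\|w_1\|_{H^m}\le\epsilon$ and $\epsilon$ is small enough, then (2.3) has a solution $w\in C([1,\infty);H^m)\cap C^1([1,\infty);L^2)$ with $w(1)=w_1$, and for $t\ge1$*
$$
\|u(t)\|_B\lesssim\epsilon,\qquad \|u(t)-w(t)\|_B+t\|R(t)\|_B\lesssim\epsilon\,t^{-\delta}. \tag{2.6}
$$

## 3. Global Existence with Dispersive Bounds

### 3.1. Estimates on the Nonlinear Terms

**Lemma 3.1.** *Let $G$ be a map between Hilbert spaces such that $G(0)=0$ and, for $|a|,|b|\le2$,*
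$$
|G(a)-G(b)|\lesssim|a-b|,\qquad \big|G(a)-2G\big(\tfrac{a+b}2\big)+G(b)\big|\lesssim|a-b|^r. \tag{3.1}
$$
*Then $\|G(u)\|_{H^m}\lesssim\|u\|_{H^m}$ whenever $\|u\|_\infty\le2$.*

*Proof.* Take $a=u(x)$ and $b=u(x+2h)$. Their midpoint differs from $u(x+h)$ by $\frac12D_h^2u(x)$. So (3.1) gives $|D_h^2G(u)|\lesssim|D_h^2u|+|D_{2h}u|^r$, and therefore
$$
[D_h^2G(u)]_2\lesssim[D_h^2u]_2+[D_{2h}u]_{2r}^r .
$$
Since $u$ is bounded, iterating $D_h=\frac12D_{2h}-\frac12D_h^2$ yields
$$
D_{2h}u=-\sum_{k\ge1}2^{-k}D^2_{2^kh}u .
$$
Replacing $h$ by $2^kh$ multiplies $[\,\cdot\,]_{2r}$ by $2^{km/r}$. As $m<r$, it follows that
$$
[D_{2h}u]_{2r}\le\sum_{k\ge1}2^{-k(1-m/r)}[D_h^2u]_{2r}\lesssim[D_h^2u]_{2r}.
$$
Finally, $|D_h^2u|\le8$ implies $[D_h^2u]_{2r}^r\le8^{r-1}[D_h^2u]_2$. Thus $[D_h^2G(u)]_2\lesssim[D_h^2u]_2$. Since also $|G(u)|\lesssim|u|$, the lemma follows from (2.1). ∎

**Lemma 3.2.** *Let $\|u\|_B,\|v\|_B\le A$ and put $\Lambda=A^2+A^\sigma$. Then*
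$$
\|V_u\|_\infty\lesssim\Lambda, \tag{3.2}
$$
$$
\|(V_u-V_v)u\|_2\lesssim\Lambda\,\big\||u|-|v|\big\|_2, \tag{3.3}
$$
$$
\|V_uu\|_{H^m}\lesssim\Lambda\,\|u\|_{H^m}. \tag{3.4}
$$

*Proof.* The two parts of $V_u$ are homogeneous in $u$, of degrees $2$ and $\sigma$. We treat them separately and may assume $A=1$.

*The local term.* Here (3.2) is immediate. Since $|1-s^\sigma|\le|1-s|$ for $s\ge0$, we have
$$
\big||a|^\sigma-|b|^\sigma\big|\,|a|\le|a|^\sigma\big||a|-|b|\big| .
$$
This gives (3.3), and shows that $G(a)=|a|^\sigma a$ is Lipschitz on bounded subsets of $\mathcal H$.

To check the second condition in (3.1), write $a=c+e$ and $b=c-e$ with $e\ne0$. If $|c|\le2|e|$, each of the three terms is $O(|e|^r)$. Otherwise every point $z$ of the segment $[a,b]$ satisfies $|z|\ge|e|$. There $G(z)=\langle z,z\rangle^{\sigma/2}z$ is smooth over $\mathbb R$, with $\|G''(z)\|\lesssim|z|^{r-2}\le|e|^{r-2}$, and Taylor's formula again gives $O(|e|^r)$. Lemma 3.1 now yields (3.4).

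*The Hartree term.* Use a smooth cutoff to write $|x|^{-1}=K_1+K_2$, where $K_1\in L^1$ and $K_2$ is bounded together with its first two derivatives. Young's inequality gives (3.2). For $f=|u|^2-|v|^2$ it also gives
$$
\|(|\cdot|^{-1}*f)u\|_2\le\|K_1\|_1\|f\|_2\|u\|_\infty+\|K_2\|_\infty\|f\|_1\|u\|_2 .
$$
Since $\|f\|_1+\|f\|_2\le2\big\||u|-|v|\big\|_2$ by Hölder's inequality, (3.3) follows.

For (3.4), consider the cubic map $P(a,b)=|a|^2b$ on $\mathcal H\oplus\mathcal H$. Its first two derivatives are bounded on bounded sets and $r\le2$, so it satisfies (3.1). Moreover,
$$
(K_1*|u|^2)\,u=\int K_1(z)\,P\big(u(\cdot-z),u\big)\,\mathrm dz .
$$
For every $z$, the pair $(u(\cdot-z),u)$ is bounded by $\sqrt2$ and has $H^m$ norm $\sqrt2\|u\|_{H^m}$. By Lemma 3.1 and Minkowski's inequality, the integral is $O(\|u\|_{H^m})$ in $H^m$.

The remaining factor $W=K_2*|u|^2$ is $O(1)$ together with its first two derivatives. In the identity
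$$
D_h^2(Wu)=W(\cdot+2h)\,D_h^2u+2(D_hW)(\cdot+h)\,D_hu+(D_h^2W)\,u,
$$
the last two terms are therefore $O(\min(1,|h|^2)\|u\|_{H^1})$ in $L^2$. As $1<m<2$, (2.1) gives $\|Wu\|_{H^m}\lesssim\|u\|_{H^m}$. ∎

Writing $V_uu-V_vv=(V_u-V_v)u+V_v(u-v)$, we deduce from (3.2) and (3.3) that
$$
\|V_uu-V_vv\|_2\lesssim\Lambda\|u-v\|_2 . \tag{3.5}
$$

### 3.2. Proof of Proposition 2.1

*Local solutions.* We use Kato's device [5] of contracting in a weaker norm. Let $t_0\ge1$ and $\|w_0\|_{H^m}\le M$. The functions $w\in C([t_0,t_0+\tau];L^2)$ with $\sup_t\|w(t)\|_{H^m}\le2M$ form a closed set, by Fatou's lemma. By (3.4) and (3.5), the map
$$
w\longmapsto w_0-\mathrm i\int_{t_0}^ts^{-1}S(s)^{-1}(V_uu)(s)\,\mathrm ds
$$
is a contraction of this set for some $\tau=\tau(M)>0$. The integrand is continuous in $L^2$ and bounded in $H^m$, so the fixed point is $C^1$ in $L^2$ and Lipschitz in $H^m$. Starting from $w_1$ and repeating, we obtain a solution on a maximal interval $[1,T)$. If $T<\infty$, then $\|w(t)\|_{H^m}$ is unbounded on this interval.

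*The modulus.* For almost every $x$, the function $t\mapsto w(t,x)$ is locally Lipschitz and satisfies (2.4) for almost every $t$. Since $V_u$ is real, $\big|\partial_t|w|^2\big|\le2|w||R|$, and hence $\big|\partial_t|w|\big|\le|R|$. Minkowski's inequality gives
$$
\big\||w(t_2)|-|w(t_1)|\big\|_B\le\int_{t_1}^{t_2}\|R(s)\|_B\,\mathrm ds,\qquad t_1\le t_2 . \tag{3.6}
$$

*Monotonicity.* Consider the locally Lipschitz functions
$$
E(t)=\|w(t)\|_{H^m},\qquad Q(t)=\|w(t)\|_B+t^{-\theta}E(t).
$$
By (2.5) we have $\|u\|_B\lesssim Q$. So wherever $Q\le1$, Lemma 3.2 gives $\|V_u\|_\infty\lesssim Q^\sigma$ and $\|V_uu\|_{H^m}\lesssim Q^\sigma E$. Insert these bounds into (2.3) and (2.4), and use (2.5). Almost everywhere on $\{Q<1\}$ we get, with a fixed constant $C_1$,
$$
E'\le C_1Q^\sigma t^{-1}E,\qquad \|R\|_B\le C_1Q^\sigma t^{-1-\theta}E . \tag{3.7}
$$
Together with (3.6), this yields
$$
Q'\le\|R\|_B+t^{-\theta}E'-\theta t^{-1-\theta}E\le\big(2C_1Q^\sigma-\theta\big)\,t^{-1-\theta}E . \tag{3.8}
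$$

Fix $q\in(0,1)$ with $2C_1q^\sigma\le\theta-\delta$. Since $Q(1)\lesssim\epsilon$, we have $Q(1)<q$ for small $\epsilon$. By (3.8), $Q$ is nonincreasing as long as it is below $q$. Hence $Q(t)\le Q(1)$ on $[1,T)$.

Now (3.7) gives $E'\le(\theta-\delta)E/t$, so $E(t)\le\epsilon t^{\theta-\delta}$ and $T=\infty$. The bounds (2.6) follow from $\|u\|_B\lesssim Q$, (2.5) and (3.7). ∎

## 4. Modified Scattering

### 4.1. Convergence of the Profile

Let $w$ be the solution from Proposition 2.1. By (3.6) and (2.6), $|w(t)|$ converges in $L^2\cap L^\infty$ to a function $a\ge0$, with error $O(\epsilon t^{-\delta})$. Using (2.6) again,
$$
\|a\|_B\lesssim\epsilon,\qquad \big\||u(t)|-a\big\|_2\lesssim\epsilon t^{-\delta}.
$$
Define $g_\infty=V_a$, a bounded real function. By (3.2), (3.3) and (2.6),
$$
\|(V_u-g_\infty)w\|_2\le\|(V_u-V_a)u\|_2+\|V_u-V_a\|_\infty\|w-u\|_2\lesssim\epsilon t^{-\delta}.
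$$
Hence (2.4) gives
$$
\big\|\partial_t\big(\mathrm e^{\mathrm ig_\infty\log t}w\big)\big\|_2=\big\|t^{-1}(V_u-g_\infty)w+R\big\|_2\lesssim\epsilon t^{-1-\delta}.
$$
Integrating from $t$ to $\infty$, we find $w_\infty\in L^2$ with $\|w_\infty\|_2\lesssim\epsilon$ and
$$
\|w(t)-\mathrm e^{-\mathrm ig_\infty\log t}w_\infty\|_2\lesssim\epsilon t^{-\delta},\qquad t\ge1. \tag{4.1}
$$

### 4.2. Proof of Theorem 1.1

*Existence.* Put $\epsilon=\epsilon_0^{1/2}$ and $w_1=\mathcal FU(-1)\gamma_1^{1/2}$. Then $\|w_1\|_{H^m}\le\epsilon$ by (2.2). Take $w$ from Proposition 2.1 and set
$$
\kappa=U(t)\mathcal F^{-1}w,\qquad \gamma=\kappa\kappa^* .
$$
Then $\kappa$ solves (1.4). More precisely, $k=U(-t)\kappa$ is $C^1$ in $\mathfrak S^2$ and satisfies $\mathrm i\partial_tk=Hk$, where $H=U(-t)V_\kappa U(t)$ is bounded and self-adjoint. The product rule gives
$$
\mathrm i\partial_t(kk^*)=[H,kk^*]\quad\text{in }\mathfrak S^1, \tag{4.2}
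$$
whose integrated form is the Duhamel formula for (1.1). Both $\kappa$ and $|J|^m\kappa=U(t)|x|^m\mathcal F^{-1}w$ are continuous in $\mathfrak S^2$. Hence $\gamma$ and $|J|^m\gamma|J|^m$ are continuous in $\mathfrak S^1$.

*Decay and scattering.* By (2.2), $\rho_\gamma(t,x)=t^{-d}|u(t,x/t)|^2$. So (1.2) follows from $\|u\|_{2p}\le\|u\|_B\lesssim\epsilon$.

With $\kappa_\infty=\mathcal F^{-1}w_\infty$, estimate (4.1) reads
$$
\|\kappa(t)-U_{g_\infty}(t)\kappa_\infty\|_{\mathfrak S^2}\lesssim\epsilon t^{-\delta}.
$$
Since $\|XX^*-YY^*\|_{\mathfrak S^1}\le(\|X\|_{\mathfrak S^2}+\|Y\|_{\mathfrak S^2})\|X-Y\|_{\mathfrak S^2}$, we obtain (1.3) with $\gamma_\infty=\kappa_\infty\kappa_\infty^*$.

*Uniqueness of the solution.* Let $\tilde\gamma$ be another solution in the stated class, and work on a compact interval $[1,T]$. The density $\rho_{\tilde\gamma}$ is continuous in $L^1$. It is bounded in $L^\infty$, by (2.2) applied to $\tilde\gamma(t)^{1/2}$. So the real potential $W=V(\rho_{\tilde\gamma})$ is bounded and continuous in measure with respect to $t$. It is therefore strongly continuous as a multiplication operator.

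Picard iteration in $C([1,T];\mathfrak S^2)$ solves the linear problem
$$
\mathrm i\partial_t\tilde\kappa=(-\tfrac12\Delta+W)\tilde\kappa,\qquad \tilde\kappa(1)=\gamma_1^{1/2}.
$$
By the computation (4.2), $\tilde\kappa\tilde\kappa^*$ solves the same linear equation as $\tilde\gamma$, with potential $W$ and datum $\gamma_1$. Gronwall's inequality in $\mathfrak S^1$ gives $\tilde\gamma=\tilde\kappa\tilde\kappa^*$. Thus $|\tilde\kappa|^2=\rho_{\tilde\gamma}$, so $\tilde\kappa$ is bounded in $B$ and solves (1.4). Now (3.5) and Gronwall's inequality give $\tilde\kappa=\kappa$, and hence $\tilde\gamma=\gamma$.

*Uniqueness of $\gamma_\infty$.* Suppose that (1.3) also holds for a pair $(g',\gamma')$. Let $\mathcal T_s$ be conjugation by $\mathrm e^{-\mathrm is(g_\infty-g')(-\mathrm i\nabla)}$. This is a group of isometries of $\mathfrak S^1$, and $\mathcal T_s\gamma_\infty\to\gamma'$ as $s=\log t\to\infty$. The limit of an orbit is fixed by the group, so
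$$
\|\gamma_\infty-\gamma'\|_{\mathfrak S^1}=\|\mathcal T_s\gamma_\infty-\gamma'\|_{\mathfrak S^1}\longrightarrow0 .
$$
Hence $\gamma'=\gamma_\infty$. ∎

## Appendix A. Subcritical Kohn–Sham Equations

**Theorem A.1.** *Let $d=3$, $1<\alpha<3$, $1/3<\beta\le1/2$ and $3/2<m<1+2\beta$. Replace the potential in (1.1) by $V(\rho)=\lambda|\cdot|^{-\alpha}*\rho+\mu\rho^\beta$. Then the existence, uniqueness and decay statements of Theorem 1.1 hold, and there is a unique $\gamma_\infty\in\mathfrak S^1$ with*
$$
\|\gamma(t)-U(t)\gamma_\infty U(-t)\|_{\mathfrak S^1}\lesssim\epsilon_0\big(t^{1-\alpha}+t^{1-3\beta}\big),\qquad t\ge1.
$$

*Proof.* Put $\sigma=2\beta$ and $r=1+\sigma$, fix any $\delta\in(0,\theta)$, and let constants depend on $\alpha$ and $\beta$. Lemma 3.2 used only $1<m<r\le2$ and the splitting $K_1+K_2$, which is available for $|x|^{-\alpha}$ because $\alpha<3$.

By (2.2), the profile satisfies (2.3) with $\lambda$ and $\mu$ replaced by $\lambda t^{1-\alpha}$ and $\mu t^{1-3\beta}$. These coefficients are real, continuous and bounded for $t\ge1$, so the proof of Proposition 2.1 applies unchanged. Then (2.3) and (3.2) give
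$$
\|\partial_tw\|_2\lesssim\epsilon\,(t^{-\alpha}+t^{-3\beta}).
$$
Hence $w(t)$ converges in $L^2$ with error $O(\epsilon(t^{1-\alpha}+t^{1-3\beta}))$. Section 4.2, with $g_\infty=0$, completes the proof. ∎
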